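\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[boxed]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem*{main}{Theorem 1}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\agr}{\operatorname{agr}}

\title{A Short Proof for Explicit Non-Adaptive\\ Group Testing Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In non-adaptive group testing, at most $r$ defective items among $n$ must be
identified by pooled tests that are all fixed in advance. Porat and Rothschild
showed that a scheme with $O(\min[r^2\ln n,n])$ tests can be built
deterministically in $O(rn\ln n)$ time. We give a short elementary proof of this
theorem, with the same size and running time. A code is repeatedly doubled by
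taking the exclusive-or with a new word. The letters of that word are chosen by
one rule: take the lightest class of codewords and double its weight. The
analysis needs only averaging and the inequality $(1+1/q)^q<e$, and the algorithm
uses only small integers. With a different multiplier, the rule also recovers
their $O(mq^k)$ time construction of linear codes meeting the Gilbert--Varshamov
bound.
\end{abstract}

\section{Introduction}

Group testing goes back to Dorfman's proposal to pool blood samples \cite{Dor}.
There are $n$ items, at most $r$ of them defective, and a test reports whether a
chosen set contains a defective item. In the non-adaptive problem all the sets
are chosen before any answer is seen.

A random choice shows that $O(\min[r^2\ln n,n])$ tests suffice, and this is
optimal up to a factor $O(\log r)$ for $r\ge2$ \cite{DR}. Porat and Rothschild
\cite{PR} reached this size deterministically, in $O(rn\ln n)$ time. The purpose
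of this paper is to prove their theorem more simply.

\subsection{Error Correction Codes}

The schemes of \cite{PR} come from codes meeting the Gilbert--Varshamov (GV)
bound \cite{Gil,Var}. For $0\le\delta\le1-1/q$, this bound promises a $q$-ary
linear code of length $m$, dimension $k$ and distance at least $\delta m$
whenever $k\le(1-H_q(\delta))m$, where
\[
H_q(\delta)=\delta\log_q\frac{q-1}{\delta}+(1-\delta)\log_q\frac1{1-\delta}.
\]
For group testing it is enough to have $2^k$ words of length $qk$, over $q$
letters, any two of which agree in $O(k)$ positions. Such words can be found
without field multiplication or the entropy function.

\subsection{Previous Results}

Kautz and Singleton \cite{KS} introduced the passage from codes to testing
schemes and applied it to Reed--Solomon codes. Porat and Rothschild applied it to
a derandomized random linear code. They bound the expected number of low-weight
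codewords by the Chernoff bound, and fix the generator matrix entry by entry by
comparing sums of binomial tails. To reach their running time they work with
differences of these tails, list messages in Gray code order, and use approximate
arithmetic. Rounding $n$ up to a power of $q$ can cost a further factor $q$ in
time, which Bshouty \cite[Section~3]{Bsh} removed by a refinement of their
algorithm. We know of no earlier proof of the theorem, with its running time,
that avoids this derandomization. The recent subexponential construction of Yuan
and Zhu \cite{YZ} concerns a different regime, binary codes of fixed relative
distance.

Both ingredients of our code construction have earlier sources. Enlarging a
linear code by a word far from all of its words is the textbook greedy proof of
the GV bound for linear codes. Alon, Panigrahy and Yekhanin \cite{APY} study the
search for such a word as the \emph{remote point problem}. Greedy choice guided
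by exponential weights goes back to Erd\H{o}s and Selfridge \cite{ES} and
Raghavan \cite{Rag}. The closest version is that of Raz, Reingold and Vadhan
\cite{RRV}, who build weak designs one set at a time while controlling
$\sum_{j<i}2^{|S_i\cap S_j|}$. Lemma~\ref{lem:far} below is essentially their
step, stated without probability. Used once per item, that step takes time
quadratic in $n$. The idea of using linearity to avoid examining all pairs is
already in \cite{PR}.

\subsection{Our Results}

Our contribution is to combine these two ingredients into a short proof of the
main theorem of \cite{PR}.

\begin{thm}\label{thm:main}
For all integers $n\ge2$ and $r\ge1$, a family of $O(\min[r^2\ln n,n])$ tests
that is both an $(n,r)$-GT and an $(n,r)$-SSF can be computed deterministically
in $O(rn\ln n)$ time.
\end{thm}

Each far word doubles the code, so only $\lceil\log_2n\rceil$ of them are needed,
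and the obvious implementation already has the required running time. The proof
uses no tail bound, entropy estimate, conditional expectation, Gray code or
numerical approximation. It relies on no outside result.

The second theorem of \cite{PR} is no longer needed for group testing. For
completeness we show that the same method proves it.

\begin{thm}\label{thm:gv}
Suppose that $q$ is a prime power, $0\le\delta\le1-1/q$, and $m,k$ are positive
integers with $k\le(1-H_q(\delta))m$. Then an $[m,k,\delta m]_q$-LC can be
computed deterministically in $O(mq^k)$ time.
\end{thm}

The usual restriction $\delta\le1-1/q$ is tacit in \cite{PR}. It cannot be
dropped, as $q=2$, $\delta=1$, $k=m=2$ shows.

\subsection{The Paper Outline}

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:back} turns
codes into tests. Section~\ref{sec:main} proves Theorem~\ref{thm:main} using the
code built in Subsections~\ref{sec:far} and~\ref{sec:double}.
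Subsection~\ref{sec:gv} proves Theorem~\ref{thm:gv} and is not used elsewhere.

\section{Problem Definitions}\label{sec:def}

\begin{defn}
A family $\F$ of subsets of $[n]=\{1,\dots,n\}$, called tests, is an
\emph{$(n,r)$-GT} (group testing scheme) if, whenever $A\subseteq[n]$,
$|A|\le r$ and $x\in[n]\setminus A$, some test contains $x$ and misses $A$.
\end{defn}

\begin{defn}
A \emph{code} is a set of words of a common length $m$. The \emph{agreement}
$\agr(u,v)$ of two words is the number of positions $p$ with $u[p]=v[p]$, and
their \emph{distance} is $m-\agr(u,v)$. An \emph{$[m,k,d]_q$-LC} (linear code) is
a $k$-dimensional subspace of $\mathbb F_q^m$ in which distinct words have
distance at least $d$.
\end{defn}

Time is measured on the usual RAM, with $O(\log n)$-bit registers in
Theorem~\ref{thm:main}. Each test is output as a list of its elements. In
Theorem~\ref{thm:gv} the registers have $O(\log(mq^k))$ bits and, as in
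\cite{PR}, a field operation takes constant time.

\section{Background}\label{sec:back}

Porat and Rothschild phrase their main theorem in terms of selection.

\begin{defn}
A family $\F$ of subsets of $[n]$ is an \emph{$(n,r)$-SSF} (strongly selective
family) if, whenever $x\in A\subseteq[n]$ and $|A|=r$, some $B\in\F$ has
$A\cap B=\{x\}$.
\end{defn}

Every $(n,r)$-GT is an $(n,r)$-SSF: apply its defining property to $x$ and
$A\setminus\{x\}$. So it is enough to construct the former.

\subsection{Reducing Codes to Tests}

Given words $w_1,\dots,w_n$ of length $m$ over $\Sigma=\{0,\dots,q-1\}$, form the
$mq$ tests
\[
s_{p,a}=\{x\in[n]: w_x[p]=a\}\qquad(p\in[m],\ a\in\Sigma).
\]
One pass over the words lists all of them, in $O(m(n+q))$ time.

\begin{lem}[Kautz and Singleton \cite{KS}]\label{lem:ks}
If $\agr(w_x,w_y)<m/r$ for all $x\ne y$, then these tests form an $(n,r)$-GT.
\end{lem}

\begin{proof}
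Let $|A|\le r$ and $x\notin A$. Since $\sum_{y\in A}\agr(w_x,w_y)<m$, at some
position $p$ the word $w_x$ differs from every $w_y$ with $y\in A$. The test
$s_{p,w_x[p]}$ contains $x$ and misses $A$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{main}
For all integers $n\ge2$ and $r\ge1$, a family of $O(\min[r^2\ln n,n])$ tests
that is both an $(n,r)$-GT and an $(n,r)$-SSF can be computed deterministically
in $O(rn\ln n)$ time.
\end{main}

\begin{proof}
Let $k=\lceil\log_2n\rceil$. When $r^2k\ge n$, the $n$ singletons will do.
Otherwise let $q$ be the power of two with $3r\le q<6r$, and let $m=qk$.

Theorem~\ref{thm:code} below gives $2^k\ge n$ words in $\Sigma^m$ whose pairwise
agreements are less than $3k\le m/r$. Keep $n$ of them. By Lemma~\ref{lem:ks}
they yield an $(n,r)$-GT, and hence an $(n,r)$-SSF, with
$mq<36r^2k=36\min[r^2k,n]$ tests.

The words take $O(m(2^k+m))$ time and the tests take $O(m(n+q))$ time. Since
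$2^k<2n$ and $q\le m<6rk<6n$, the total is $O(mn)=O(rn\ln n)$. All integers used
have $O(\log n)$ bits.
\end{proof}

\section{Constructing the Code}\label{sec:code}

In the next two subsections $k\ge1$ is an integer, $q\ge4$ is a power of two,
$\Sigma=\{0,\dots,q-1\}$ and $m=qk$.

\subsection{Finding a Far Word}\label{sec:far}

Algorithm~\ref{alg:far} writes a new word from left to right, steering away from
the words that it has already matched often.

\medskip
\begin{algorithm}[H]
\caption{Finding a word far from $\C\subseteq\Sigma^m$}\label{alg:far}
Give every word of $\C$ weight $1$\;
\For{$p=1,\dots,m$}{
  Split $\C$ into $q$ classes (possibly empty) by the letter in position $p$\;
  Let $v[p]$ be the letter of a class of least total weight\;
  Double the weight of every word in that class\;
}
\KwOut{$v$}
\end{algorithm}

\begin{lem}\label{lem:far}
If $|\C|\le2^k$, then Algorithm~\ref{alg:far} outputs a word $v$ with
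$\agr(v,c)<3k$ for all $c\in\C$. It takes $O(m(|\C|+q))$ time, and all weights
and their sums are integers of at most $3k$ bits.
\end{lem}

\begin{proof}
The lightest class holds at most a $1/q$ fraction of the total weight, so each
step multiplies the total by at most $1+1/q$. A word $c$ ends with weight
$2^{\agr(v,c)}$. Therefore
\[
\sum_{c\in\C}2^{\agr(v,c)}\le2^k\Bigl(1+\frac1q\Bigr)^{qk}<(2e)^k<2^{3k},
\]
which bounds both the agreements and the integers used. A step consists of adding
$|\C|$ weights into $q$ counters, finding the least counter, and doubling at most
$|\C|$ weights.
\end{proof}

\subsection{Doubling the Code}\label{sec:double}

Let $\oplus$ denote bitwise exclusive-or on $\Sigma$, applied to words position
by position. Translating two words by the same word does not change their
agreement.

\begin{thm}\label{thm:code}
In $O(m(2^k+m))$ time one can list $2^k$ words in $\Sigma^m$, any two of which
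agree in fewer than $3k$ positions.
\end{thm}

\begin{proof}
Start with $\C=\{00\cdots0\}$ and repeat the following $k$ times: find $v$ by
Algorithm~\ref{alg:far}, and replace $\C$ by $\C\cup(\C\oplus v)$.

The set $\C$ stays closed under $\oplus$, because $v\oplus v=0$. We check that
each round doubles its size and keeps all agreements between distinct words below
$3k$. Pairs inside $\C\oplus v$ have the same agreements as pairs inside $\C$.
For a pair with one word from each, Lemma~\ref{lem:far} gives
\[
\agr(c\oplus v,\,c')=\agr(v,\,c\oplus c')<3k\qquad(c,c'\in\C),
\]
since $c\oplus c'\in\C$. As $3k<m$, this also shows that $\C$ and $\C\oplus v$
are disjoint.

The total time is $\sum_{j=0}^{k-1}O(m(2^j+q))=O(m(2^k+m))$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

As an example, take $q=4$ and $k=3$, and break ties by the smallest letter. The
first two rounds produce the four constant words. The third finds
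$v=\texttt{012301230123}$, which agrees with each of them in three positions, and
adds its four translates.

\subsection{Meeting the Gilbert--Varshamov Bound}\label{sec:gv}

To reach the exact GV bound we tune the multiplier. In this subsection
$q,m,k,\delta$ are as in Theorem~\ref{thm:gv}, and the alphabet is $\mathbb F_q$.

\begin{proof}[Proof of Theorem~\ref{thm:gv}]
We need distance greater than $d=\lceil\delta m\rceil-1$. If $d\le0$, any
$k$-dimensional subspace will do, and one exists since $k\le m$. Otherwise put
\[
\rho=\frac dm,\qquad
\lambda=\frac{(q-1)(1-\rho)}{\rho},\qquad
\beta=1+\frac{\lambda-1}q=\frac{q-1}{q\rho}.
\]
Since $0<\rho<\delta\le1-1/q$, we have $\lambda>1$ and
$H_q(\rho)\le H_q(\delta)$. Substitution gives
$\beta=q^{H_q(\rho)-1}\lambda^{1-\rho}$, so $\beta^m\le q^{-k}\lambda^{m-d}$.

Let $\C$ be a linear code of dimension $j<k$ and distance greater than $d$,
starting from $\{0\}$. Run Algorithm~\ref{alg:far}, multiplying weights by
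$\lambda$ instead of $2$. To leave room for rounding, allow it to choose any class
whose weight is at most $1+\frac1{2m}$ times the least. Each step multiplies the
total weight by at most $(1+\frac1{2m})\beta$, so
\[
\sum_{c\in\C}\lambda^{\agr(v,c)}\le q^{k-1}\sqrt e\,\beta^m
\le\frac{\sqrt e}{q}\,\lambda^{m-d}<\lambda^{m-d}.
\]
Thus $v$ has distance greater than $d$ from every word of $\C$. For $a\ne0$ and
$c\in\C$, the word $av+c=a(v+a^{-1}c)$ therefore has more than $d$ nonzero
letters. So $\C+\mathbb F_qv$ has dimension $j+1$ and distance greater than $d$.
Finding $v$ and listing the new code takes $O(mq^{j+1})$ operations, and these
sum to $O(mq^k)$ over $j<k$.

Finally, store the weights in floating point with relative rounding error
$u\le1/(16mN)$, where $N=2m+q^k$. A class weight is a sum of at most $q^k$
positive terms, each obtained by at most $m$ multiplications by the rounded
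$\lambda$. Its computed value thus lies between $(1-u)^N$ and $(1+u)^N$ times its
true value. Since $\bigl(\frac{1+u}{1-u}\bigr)^N\le e^{3uN}\le1+\frac1{2m}$, the
class that appears lightest is an allowed choice. As $\lambda<qm$, both mantissas
and exponents need only $O(\log(mq^k))$ bits, so each operation takes constant
time.
\end{proof}

\section{Conclusion and Open Problems}

The theorem of Porat and Rothschild follows from one weighted averaging argument,
applied $\lceil\log_2n\rceil$ times to a code that doubles each time. The proof
does not address two natural questions. One is the factor $\log r$ between the
number of tests and the lower bound of \cite{DR}. The other is whether
$\lceil\log_2n\rceil$ suitable generating words, which determine the whole
scheme, can be found deterministically in time polynomial in $r$ and $\log n$.

\end{document}
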